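\documentclass[prd,aps,11pt,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\pc}{p_T^{\rm crit}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{\Large\bf Dissipative Hydrodynamics at Early Times\\
and High Transverse Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baier, Romatschke and Wiedemann estimated that a fluid description of
boost-invariant matter becomes unreliable for initialization times
$\tau_0\lesssim1$ fm/c and for transverse momenta $p_T\gtrsim1$ GeV. Later
work revised these limits, mainly by numerical comparison with kinetic
theory. Here we settle both questions by proof for the massless Boltzmann
equation in the relaxation time approximation, on which their analysis was
based. We show that the exact temperature lies at all times between the
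solutions of two Israel-Stewart theories. We then construct theories with
$N$ dissipative fields which are exact to order $N$ in gradients, and whose
error in $\ln T$ is below $0.12\,N^{-5/2}$ for every $\tau_0$, every $\eta/s$
and all later times. The exponent is sharp. For $N=1,2,3$ the error is below
$0.041$, $0.011$ and $0.0047$, so no lower bound on $\tau_0$ is needed. In
contrast, the bound on $p_T$ survives as a sharp threshold,
$\pc=\chi/(1/T-1/T_0)$, where $\chi$ is the number of elapsed relaxation
times. For large $\chi$, a resummed viscous correction describes the spectrum
below $\pc$. Above it, the true yield is exponentially larger.
\end{abstract}

\maketitle

\section{Introduction}

How early, and up to which transverse momentum, can fluid dynamics be trusted
in a heavy ion collision? Every extraction of a transport coefficient from
data depends on the answer. Baier, Romatschke and Wiedemann (BRW) \cite{BRW}
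derived Israel-Stewart equations \cite{IS} from the Boltzmann equation in the
relaxation time approximation (RTA) and applied them to Bjorken flow
\cite{Bjorken}. From the size of the dissipative corrections they inferred
that a fluid description requires $\tau_0\gtrsim1$ fm/c and
$p_T\lesssim1$ GeV.

Does a large correction imply a large error? To decide this, one has to
compare with the microscopic theory. The RTA equation can be reduced to an
integral equation \cite{Baym}. Its numerical solution \cite{FRS} is described
well, even far from equilibrium, by the complete second order theory
\cite{BRSSS,DNMR} and better still by anisotropic hydrodynamics
\cite{aHydro,MNR,SND}. This success is usually discussed in terms of
attractors \cite{HS}, and numerical tests now extend to transverse expansion
\cite{ASW}. The gradient series diverges \cite{HKSS,DN}, but truncated moment
equations are observed to converge quickly \cite{DN,BY,TVNH}, for reasons which
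Ref.~\cite{TVNH} calls poorly understood. The usual truncations reproduce free
streaming only approximately \cite{BY,ANS}. Blaizot and Yan found that at
second order this can be repaired by changing one transport coefficient from
$38/21$ to $31/15$ \cite{BY2}. A higher order truncation adapted to free
streaming was used in Ref.~\cite{GMR}, and Ref.~\cite{ANS} obtained the
attractor from a series at early times. To our knowledge, none of these works
bounds the error of a truncation or proves its sign. Rigorous hydrodynamic
limits, such as Ref.~\cite{LZ}, require a small Knudsen number and so do not
cover $\tau_0\to0$.

Less is known about high momenta. The estimate of BRW uses a viscous
correction quadratic in $p_T$ \cite{Teaney}, whereas a momentum-independent
relaxation time gives a linear one at first order \cite{DMT,BJPS}. Numerical
solutions show that hard particles equilibrate late \cite{Strickland}, that
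the moment expansion of the distribution function diverges \cite{BWDR}, and
that hydrodynamic behavior of $T^{\mu\nu}$ does not ensure a hydrodynamic
distribution function \cite{BD}. We are not aware of a derivation of the
momentum at which the fluid description ends.

In this paper we prove three results for the kinetic model of BRW. First, the
known approximations are one-sided bounds on the exact solution, and $38/21$
and $31/15$ are the optimal coefficients for the two sides. Second, the theory
of Ref.~\cite{BY2} is the first member of a sequence which converges to
kinetic theory uniformly in $\tau_0$, $\tau$ and $\eta/s$, with an explicit
error and a sharp rate. Third, the fluid description of the spectrum ends at a
threshold which we give in closed form. No numerical solution is used. All
numbers quoted are evaluations of explicit formulas.

Section~\ref{sec2} specifies the kinetic model, and Section~\ref{sec3} its
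hydrodynamic approximations. The results are stated in Section~\ref{sec4} and
discussed in Section~\ref{sec5}. The proofs are in
Appendices~\ref{appa}--\ref{appd}.

\section{Kinetic theory}
\label{sec2}

\subsection{Geometry, equation of state and viscosity}

We consider massless particles in boost-invariant, transversely homogeneous
expansion,
\beq
\Big(\partial_\tau-\frac{p_z}{\tau}\partial_{p_z}\Big)f
=-\frac{f-f_{\rm eq}}{\tau_R}\,,\qquad
f_{\rm eq}=e^{-p/T},\qquad \tau_R=\frac{5\,\eta/s}{T}\,.
\label{rta}
\eeq
The ratio $\eta/s$ is constant. The temperature is fixed by matching the
energy density $\epsilon\propto T^4$, and $T_0=T(\tau_0)$. With $P_L$ the
longitudinal pressure, we use the notation
\beq
t=\ln\frac{\tau}{\tau_0}\,,\qquad w=\frac{\tau}{\tau_R}\,,\qquad
\chi=\int_0^t w\,dt'\,,\qquad E=\tau\epsilon\,,\qquad
x=\frac{P_L}{\epsilon}\,.
\eeq
A dot denotes $d/dt$. The parameters $\tau_0$, $T_0$ and $\eta/s$ enter the
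dimensionless dynamics only through $w_0=\tau_0T_0/(5\eta/s)$, so early
initialization means $w_0\to0$. The shear stress used by BRW is
$\Phi=\epsilon/3-P_L$.

\subsection{Initial conditions}
\label{sec2b}

Let $F(v)$ be the distribution of energy over $v=|p_z|/p\in[0,1]$, normalized
to one. Suppose that a distribution is isotropic with $E=1$ at time $r\tau$ and
then streams freely until $\tau$. Since $p_z$ scales as $1/\tau$, it arrives
with $EF=k_r$, where
\beq
k_r(v)=\frac{r^3}{[\,v^2+r^2(1-v^2)\,]^2}\,,\qquad
h(r)\equiv\int_0^1k_r\,dv\,,\qquad F_r\equiv\frac{k_r}{h(r)}\,.
\label{kr}
\eeq
The $F_r$ with $0<r\le1$ are the oblate spheroidal distributions of
Ref.~\cite{RS}, with anisotropy parameter $\xi=r^{-2}-1$. For $r\to0$, $h$
tends to $\pi/4$ and $F_r$ tends to a point mass $F_0$ at $v=0$.

We assume throughout that the initial angular distribution is a mixture
$\int d\mu(r_0)F_{r_0}$, where $\mu$ is any probability measure on $[0,1]$.
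This includes every isotropic state, in particular the thermal state with
$\Phi(\tau_0)=0$ used by BRW. It also includes every oblate spheroidal state
and every state with $P_L=0$. The dependence on $|{\bf p}|$ is arbitrary.

Integrating (\ref{rta}) along characteristics gives \cite{Baym,FRS}
\beq
E(t)F(t,v)=E(0)\,e^{-\chi(t)}\!\int\! d\mu(r_0)\,
\frac{k_{r_0e^{-t}}(v)}{h(r_0)}
+\int_0^t\!dt'\,w(t')E(t')\,e^{\chi(t')-\chi(t)}\,k_{e^{t'-t}}(v)\,.
\label{exact}
\eeq
The integral over $v$ is a Volterra equation for $E$ with a locally Lipschitz
nonlinearity. Its solution is unique, and it is global because $0\le x\le1$
keeps $E$ between $E(0)e^{-t}$ and $E(0)$. All weights in (\ref{exact}) are
positive. Hence {\it $F$ remains a mixture of the $F_r$ at all times}.

\subsection{Equations of motion}

We use the moments $m_n=\int_0^1v^{2n}F\,dv$, as in Refs.~\cite{MNR,TVNH}.
They have $m_0=1$ and $m_1=x$, and equal $1/(2n+1)$ in equilibrium. For a free
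particle, $d(pv^{2n})/dt=p\,[-2nv^{2n}+(2n-1)v^{2n+2}]$. Therefore
\beq
\dot E=-xE\,,\qquad \frac{\dot T}{T}=-\frac{1+x}{4}\,,\qquad
\frac{\dot w}{w}=\frac{3-x}{4}\,,
\label{Ew}
\eeq
and for $n\ge1$
\beq
\dot m_n=R_n\equiv-2n\,m_n+(2n-1)\,m_{n+1}+x\,m_n
+w\Big(\frac1{2n+1}-m_n\Big)\,.
\label{mom}
\eeq

\section{Dissipative hydrodynamics}
\label{sec3}

A hydrodynamic approximation keeps (\ref{Ew}) and closes (\ref{mom}) after
finitely many moments. Each approximation starts from the exact initial values
of its variables. It is then solved self-consistently, with its own
temperature in $\tau_R$.

\subsection{Second order: Israel-Stewart theories}

The linear closure
\beq
m_2=Y_\lambda(x)\equiv\frac15-\Big(\frac83-\lambda\Big)\Big(\frac13-x\Big)
\label{Yl}
\eeq
is equivalent to
\beq
\partial_\tau\epsilon=-\frac{4\epsilon}{3\tau}+\frac{\Phi}{\tau}\,,\qquad
\partial_\tau\Phi=-\frac{\Phi}{\tau_R}+\frac{16}{45}\frac{\epsilon}{\tau}
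-\lambda\frac{\Phi}{\tau}\,.
\label{IS}
\eeq
We denote the solution by $x_\lambda$, $T_\lambda$. The complete second order
theory has $\lambda=38/21$ \cite{DNMR,FRS}. The equations solved by BRW have
$\lambda=0$ and a relaxation time longer by $6/5$ at the same viscosity, which
replaces $16/45$ by $8/27$.

\subsection{Anisotropic hydrodynamics}

For $r'>r$ the ratio $F_{r'}/F_r$ increases with $v$. The moment $m_1$ of $F_r$
therefore increases from $0$ to $1/3$ as $r$ runs from $0$ to $1$, and the
moment $m_2$ of $F_r$ is a function $Y$ of it. The closure $m_2=Y(x)$ is
anisotropic hydrodynamics with $P_L$ matching \cite{MNR}. We denote its
solution by $x_{\rm aH}$, $T_{\rm aH}$.

\subsection{Order $N$: closure by the equilibrium ratio}

We define the theory of order $N$ by keeping $m_1,\dots,m_N$ and setting
\beq
m_{N+1}=c_N\,m_N\,,\qquad c_N=\frac{2N+1}{2N+3}\,.
\label{closure}
\eeq
Its solution is denoted by $x^{(N)}$, $T^{(N)}$. The closure is exact in
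equilibrium and for $P_L=0$. For $N=1$ it is (\ref{IS}) with $\lambda=31/15$,
the value proposed in Ref.~\cite{BY2}.

This theory reproduces the gradient expansion of $P_L/\epsilon$ through order
$w^{-N}$. Indeed, (\ref{Ew}) and (\ref{mom}) determine the coefficient of
$w^{-k}$ in $m_n$ from lower coefficients of $m_1$, $m_n$ and $m_{n+1}$. The
closure gives $m_{N+1}$ correctly at order zero. By induction on $k$, $m_n$ is
correct for $k\le N+1-n$.

\section{Range of validity of dissipative hydrodynamics}
\label{sec4}

\subsection{Hydrodynamics bounds kinetic theory from both sides}

For every $w_0>0$, every initial condition of Section~\ref{sec2b} and every
$N\ge1$, the exact solution satisfies (see Appendices~\ref{appa} and
\ref{appb})
\begin{align}
x_{38/21}\le x_{\rm aH}\le x\le x^{(N)}&\qquad\hbox{at equal $w\ge w_0$}\,,
\label{xorder}\\
T_{38/21}\ge T_{\rm aH}\ge T\ge T^{(N)}&\qquad\hbox{at equal $\tau\ge\tau_0$}\,.
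\label{Torder}
\end{align}
In particular, solving (\ref{IS}) twice, with $\lambda=38/21$ and
$\lambda=31/15$, encloses the kinetic solution. The two values are optimal.
The inequality $x_\lambda\le x$ holds for all these initial conditions if and
only if $\lambda\le38/21$, and $x_\lambda\ge x$ holds for all of them if and
only if $\lambda\ge31/15$.

\subsection{Absence of a breakdown at small $\tau_0$}

To state the error of the theory of order $N$, let $b_0=1$,
$b_n=(2n-1)!!/(2n)!!$, and
\beq
\ell_n=\frac{b_{n-1}}{2n}\quad(n<N)\,,\qquad
\ell_N=\frac{2N+3}{6N+1}\,b_{N-1}\,,\qquad
\Lambda_N=1-\sum_{n=1}^N\frac{\ell_n}{2n+1}\,.
\label{ell}
\eeq
For example, $\Lambda_1=16/21$ and $\Lambda_2=152/195$. We show in
Appendix~\ref{appc} that
\beq
0\le\ln\frac{T(\tau)}{T^{(N)}(\tau)}\le\Delta_N
\label{main}
\eeq
for {\it all} $\tau\ge\tau_0>0$, all $T_0$ and $\eta/s$, and all initial
conditions of Section~\ref{sec2b}. Here
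\beq
\Delta_N=\frac{2N\,b_N}{(6N+1)\Lambda_N}
\sum_{\alpha\in\{5/3,\,7/3,\,3\}}
\frac{2}{(\alpha+1)(2N+\alpha-2)(2N+\alpha)}<\frac{0.12}{N^{5/2}}\,,
\label{Delta}
\eeq
which gives
\beq
\Delta_1<0.041\,,\qquad\Delta_2<0.011\,,\qquad\Delta_3<0.0047\,.
\eeq
The pressure ratio also converges uniformly, $0\le x^{(N)}-x\le8\Delta_N$ at
equal $w$. Since $T$ falls at least as fast as $\tau^{-1/4}$, the time needed
to reach any freeze-out temperature below $T_0$ obeys
\beq
\tau_{\rm fo}^{(N)}\le\tau_{\rm fo}\le e^{4\Delta_N}\,\tau_{\rm fo}^{(N)}\,.
\eeq
BRW used $\tau_{\rm fo}$ to diagnose the breakdown at small $\tau_0$. For $N=3$
it is correct to 2\%, however small $\tau_0$ is.

The rate in (\ref{Delta}) is sharp for the closure (\ref{closure}). Already for
isotropic initial conditions,
\beq
\sup_{w_0,\tau}\,\ln\frac{T}{T^{(N)}}\ \ge\ \frac14\ln\frac{\pi}{4\Lambda_N}
\ \ge\ \frac{C}{N^{5/2}}
\label{sharp}
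\eeq
with a constant $C>0$. For $N=1$ the middle expression is about $0.0076$. On
the other hand, the supremum of $|\ln(T/T_\lambda)|$ is infinite for every
$\lambda\ne31/15$, and the same holds for the equations of BRW. The early-time
breakdown which they reported is thus real for their equations, but a change
of closure removes it.

\subsection{Sharp breakdown at large $p_T$}
\label{sec4c}

We now take the thermal initial state $f=e^{-p/T_0}$. Up to a constant factor,
the Cooper-Frye spectrum \cite{CF} at time $\tau$ and its equilibrium value are
\beq
\cN=\tau\!\int\! dp_z\,f\,,\qquad \cN_{\rm eq}=2\tau p_TK_1(p_T/T)\,.
\eeq
Integrating (\ref{rta}) over $p_z$ gives
\beq
\partial_\chi\cN=\cN_{\rm eq}-\cN\,.
\label{spec}
\eeq
The Chapman-Enskog series is $\sum_k(-\partial_\chi)^k\cN_{\rm eq}$,
cf.~Ref.~\cite{MH}. At large $p_T$, its $k$-th term behaves as
$(p_T/p_*)^k\cN_{\rm eq}$, where $1/p_*=\partial_\chi(1/T)$. These leading terms
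sum to $\cN_{\rm eq}/(1-p_T/p_*)$, which suggests that fluid dynamics extends
up to $p_*$. The true limit is lower. It is
\beq
\pc=\frac{\chi}{1/T-1/T_0}\ <\ p_*=\frac{4wT}{1+x}\,.
\label{pc}
\eeq

To state this precisely, we write
\beq
\rho=\frac{\cN}{\cN_{\rm eq}}\,,\qquad\kappa=\frac{p_T}{\pc}\,,\qquad
a=1-\kappa\,,\qquad a_*=1-\frac{p_T}{p_*}\,.
\eeq
The following bounds hold for every $w_0>0$ (see Appendix~\ref{appd}). Below
the threshold, $\kappa<1$,
\beq
-\frac{2}{a_*^2\chi}\le\rho-\frac{1}{1-p_T/p_*}\le\frac{14}{a^3\chi}
\qquad\hbox{and}\qquad\rho\le\frac{1}{1-p_T/\pc}\,.
\label{below}
\eeq
Above the threshold, $\kappa>1$, and for $\chi\ge2$,
\beq
\Big(\frac{8}{9\chi}\Big)^{3/2}e^{(\kappa-1)\chi-2\kappa\chi^{2/3}}
\le\rho\le(1+\chi)\,e^{(\kappa-1)\chi}\,.
\label{above}
\eeq

Consider the hydrodynamic limit $\chi\to\infty$ at fixed $\kappa$. For
$\kappa<1$ the resummed formula becomes exact, although the viscous correction
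is of order one. This formula involves only the state of the fluid at
freeze-out. For $\kappa>1$ it fails by an exponentially large factor, since
$(\ln\rho)/\chi\to\kappa-1$. The yield is then dominated by particles which
have not scattered since the initial stage. More precisely, for any fixed
$0<c<1$, the fraction whose last collision occurred later than $c\chi$ tends to
zero.

In the same limit, and uniformly in $w_0$,
\beq
\pc=\frac{3}{10}\,\frac{\tau T^2}{\eta/s}\Big(1+\frac{T}{T_0}\Big)
\Big[1+O\Big(\frac{\ln\chi}{\chi}\Big)\Big]\,,\qquad
\frac{\pc}{p_*}=\frac12\Big(1+\frac T{T_0}\Big)+o(1)\,.
\label{pcas}
\eeq
For $T_0\gg T$, the sum of leading terms thus fails at half its radius of
convergence, at a point where it is perfectly regular. For comparison, the
criterion of BRW with the Navier-Stokes value of $\Phi$ gives
$p_T\ll\sqrt{15w}\,T$, whereas (\ref{pcas}) is $\frac32wT(1+T/T_0)$.

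At any $\chi$, the threshold obeys
\beq
\pc\ge\frac{3}{10}\,\frac{\tau_0T_0^2}{\eta/s}\Big(1+\frac{T_0}{T}\Big)\,.
\label{pclow}
\eeq
For the parameters of BRW ($T_0=300$ MeV, $\tau_0=1$ fm/c, freeze-out at
$150$ MeV), this gives $\pc\ge1.36$ GeV for $\eta/s=0.3$ and $\pc\ge5.1$ GeV
for $\eta/s=0.08$. Note that $\pc$ marks where the resummed description ends,
while their criterion marks where the first correction becomes large.

\subsection{Imitation by an ideal fluid at freeze-out}

BRW observed that a viscous spectrum can be imitated by an ideal one with
different freeze-out conditions. We can quantify this for one natural choice,
the equilibrium spectrum emitted one relaxation time earlier. At fixed
$\kappa<1$ (see Appendix~\ref{appd}),
\beq
\frac{\cN(\chi)}{\cN_{\rm eq}(\chi-1)}=\frac{e^{-p_T/p_*}}{1-p_T/p_*}
+O(1/\chi)\,.
\label{mimic}
\eeq
The shift absorbs the term linear in $p_T/p_*$. The first term which remains is
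$\frac12(p_T/p_*)^2$.

\section{Conclusions}
\label{sec5}

The two limits proposed by BRW are different in nature. The limit on $\tau_0$
belongs to a particular closure. With the closure (\ref{closure}), one
dissipative field gives the temperature to about 4\% for all initialization
times, two fields give it to about 1\%, and any accuracy can be reached with
finitely many. The reason is that the errors of the moments all have the same
sign, and a combination of moments which is conserved in free streaming
controls their size. The limit on $p_T$ belongs to the kinetic theory itself.
It arises because the hard particles of the early, hot stage, although depleted
by $e^{-\chi}$, outnumber the locally produced ones above $\pc$.

The proofs cover massless particles in Bjorken flow, with a
momentum-independent relaxation time and the initial conditions stated above.
They do not cover transverse flow, prolate initial states, hadron masses or the
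QCD collision kernel. A momentum-dependent relaxation time or a non-thermal
initial tail is expected to move the threshold. The constants in (\ref{Delta}),
(\ref{below}) and (\ref{above}) are not optimized. In particular, the sharpness
of the threshold is a statement about large $\chi$, and our remainder estimates
are not small for $\chi\sim10$.

\appendix

\section{Inequalities for the exact moments}
\label{appa}

We derive three properties of mixtures of the $F_r$. By (\ref{exact}), they
hold for the exact solution at all times.

{\it Upper bound on successive moments.} We have
$c_nv^{2n}-v^{2n+2}=\partial_v[v^{2n+1}(1-v^2)]/(2n+3)$. Integration by parts
gives
\beq
G_n(r)\equiv\int_0^1(c_nv^{2n}-v^{2n+2})\,k_r\,dv
=\frac{4r^3(1-r^2)}{2n+3}\int_0^1
\frac{v^{2n+2}(1-v^2)\,dv}{[\,v^2+r^2(1-v^2)\,]^3}\ge0\,.
\label{G}
\eeq
Hence for all $n\ge0$
\beq
m_{n+1}\le c_nm_n\,,\qquad 0\le m_n\le\frac1{2n+1}\,.
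\label{A1}
\eeq
In particular $0\le x\le1/3$, so that
\beq
\frac23\le\frac{\dot w}{w}=\frac{dw}{d\chi}\le\frac34\,.
\label{wrate}
\eeq
Applying $\dot E\ge-E/3$ to free streaming also gives $h(r)\ge r^{1/3}$.

{\it Lower bound on the rate of change.} By (\ref{kr}), $r^{-3}k_r$ decreases
with $r$. Free streaming acts on $k_r$ as $-r\partial_r$, so
\beq
\int_0^1\big[(3-2n)v^{2n}+(2n-1)v^{2n+2}\big]k_r\,dv
=(3-r\partial_r)\int_0^1v^{2n}k_r\,dv\ge0\,.
\eeq
By (\ref{A1}), the collision term in (\ref{mom}) is non-negative. Adding the
two contributions, we find
\beq
R_n+(3-x)\,m_n\ge0\qquad(n\ge1)\,.
\label{A2}
\eeq

{\it Lower bound on $m_2$.} We use the classical method of counting sign
changes \cite{KS}. For $x=0$ one has $m_2=Y(0)=0$. For $x>0$, choose $r>0$ such
that $F_r$ has the same $m_1$ as $F$. Let $\xi=r^{-2}-1$ and
$z=v^2/(1+\xi v^2)$, which increases with $v$. For any $r'>0$, with
$\xi'=r'^{-2}-1$,
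\beq
\frac{F_{r'}}{F_r}=\frac{\rm const}{[\,1+(\xi'-\xi)z\,]^2}
\eeq
is convex in $z$. Apart from a possible point mass at $v=0$, the ratio $F/F_r$
is therefore convex in $z$. Unless $F=F_r$, the set where $F<F_r$ is then an
interval, with end points $v_1\le v_2$. It follows that
\beq
\int_0^1(v^2-v_1^2)(v^2-v_2^2)\,(F-F_r)\,dv\ge0\,,
\eeq
where the point mass also contributes with non-negative sign. Since $m_0$ and
$m_1$ agree, the integral equals $m_2-Y(x)$. Thus $m_2\ge Y(x)$.

Applied to mixtures of two spheroids, this inequality says that $Y$ is convex.
Near isotropy, $F_r=1-2\xi(v^2-\frac13)+O(\xi^2)$. To first order this gives
$m_1=\frac13-\frac{8}{45}\xi$ and $m_2=\frac15-\frac{16}{105}\xi$, so
$Y'(\frac13)=\frac67$. The tangent to $Y$ at this point is $Y_{38/21}$.
Altogether,
\beq
Y_{38/21}(x)\le Y(x)\le m_2\le\tfrac35x=Y_{31/15}(x)\,.
\label{A3}
\eeq
Convexity, together with $Y\ge0=Y(0)$, also shows that the slope of $Y$ lies in
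$[0,\frac67]$.

\section{Derivation of the two-sided bounds}
\label{appb}

In Appendices \ref{appb} and \ref{appc}, a hat marks quantities of the theory of
order $N$. Its solution stays in the box $0\le\hat m_n\le1/(2n+1)$. Indeed,
$\hat R_n>0$ on the face $\hat m_n=0$, while on the opposite face
\beq
\hat R_n\le-\frac{2n}{2n+1}+\frac{2n-1}{2n+3}+\frac{1}{3(2n+1)}
=\frac{4}{6n+3}-\frac{4}{2n+3}<0\,.
\eeq
So the solution is global, and $\zeta=\ln w$ can serve as the time variable of
both theories:
\beq
\frac{3-x}{4}\,\frac{dm_n}{d\zeta}=R_n\,,\qquad
\frac{3-\hat x}{4}\,\frac{d\hat m_n}{d\zeta}=\hat R_n\,.
\label{zeta}
\eeq
At equal $\zeta$, let $\delta_n=\hat m_n-m_n$. Let
\beq
\gamma=c_Nm_N-m_{N+1}\ge0
\eeq
be the amount by which the exact solution violates the closure. Subtracting the
equations (\ref{zeta}) gives, without approximation,
\beq
\frac{3-\hat x}{4}\,\frac{d\delta_n}{d\zeta}
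=-(2n-\hat x+w)\,\delta_n+(2n-1)\,\delta_{n+1}
+\Big(m_n+\frac{R_n}{3-x}\Big)\delta_1
\label{delta}
\eeq
for $1\le n\le N$, with $\delta_{N+1}=c_N\delta_N+\gamma$.

The last coefficient in (\ref{delta}) contains the feedback of the temperature
on the collision rate. It is non-negative by (\ref{A2}). Thus (\ref{delta}) is a
linear system with non-negative off-diagonal coefficients, a non-negative source
and zero initial data. As usual for cooperative systems \cite{Kamke}, this
implies $\delta_n\ge0$: after the diagonal is removed by integrating factors,
every term of the iterative solution is non-negative. In particular
$x\le x^{(N)}$.

For the other bounds we only need the equation for $n=1$,
\beq
\frac{3-x}{4}\,\frac{dx}{d\zeta}=-2x+x^2+m_2+w\Big(\frac13-x\Big)\,.
\label{scalar}
\eeq
With the closure $Y$, solutions stay in $[0,\frac13]$. With $Y_\lambda$, they
stay below $\frac13$, and the term $x^2$ keeps them bounded from below. Both
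closures are Lipschitz. By (\ref{A3}), $x$ is a supersolution of the equation
for $x_{\rm aH}$, and $x_{\rm aH}$ is a supersolution of that for $x_{38/21}$.
The comparison theorem for scalar equations completes the proof of
(\ref{xorder}).

In each theory $dt/d\zeta=4/(3-x)$. A theory with larger $x$ therefore reaches
a given $w$ later. At given $\tau$ it has smaller $w$, and hence smaller $T$.
This proves (\ref{Torder}).

Finally, $Y_\lambda$ increases with $\lambda$ for $x\le\frac13$, and so does
$x_\lambda$. The bounds therefore extend to $\lambda\le38/21$ and
$\lambda\ge31/15$, respectively. If $\lambda>38/21$, then $Y_\lambda>Y$
slightly below $x=\frac13$. Starting from the corresponding spheroid,
(\ref{scalar}) gives $x_\lambda>x$ immediately after $\tau_0$. If
$\lambda<31/15$, then $Y_\lambda(0)=\frac13(\lambda-\frac{31}{15})<0$. Starting
from $P_L=0$ then gives $x_\lambda<x$ immediately after $\tau_0$.

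\section{Derivation of the uniform error bound}
\label{appc}

\subsection{An almost conserved quantity}

Define $\Lambda=1-\sum_{n=1}^N\ell_nm_n$. On the box of Appendix~\ref{appb},
\beq
\tfrac34<\Lambda_N\le\Lambda\le1\,,\qquad\ell_1\ge\tfrac12\,.
\label{Lbox}
\eeq
For $N=1,2$ the first inequality is explicit. For $N\ge3$, the series
$\sum_{n\ge1}b_{n-1}v^{2n}/(2n)=1-\sqrt{1-v^2}$ shows that the terms with $n<N$
in $1-\Lambda_N$ sum to less than $1-\pi/4$. The last term decreases with $N$
and is at most $27/1064$, which suffices.

For $n<N$ we have $2n\ell_n=b_{n-1}$ and $(2n-1)\ell_n=b_n$. Moreover,
$[2N-(2N-1)c_N]\,\ell_N=b_{N-1}$. The free streaming terms in the derivative of
$E\Lambda$ therefore telescope, and we are left with
\beq
\frac{d(E\Lambda)}{dt}=E\,\big[-w(\Lambda-\Lambda_N)+(2N-1)\ell_N\gamma\,\big]\,.
\label{cons}
\eeq
The same identity holds in the theory of order $N$, with $\gamma$ replaced by
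zero. Using $\dot E=-xE$ and $x\,dt/d\zeta=3\,dt/d\zeta-4$, we rewrite it as
\beq
\frac{d}{d\zeta}(3t-\ln\Lambda)=4+4wW
-(2N-1)\ell_N\frac{\gamma}{\Lambda}\frac{dt}{d\zeta}\,,\qquad
W\equiv\frac{1-\Lambda_N/\Lambda}{3-x}\,.
\label{lyap}
\eeq
On the box, $W$ decreases with each $m_n$. This is evident for $n\ge2$. For
$n=1$, (\ref{Lbox}) gives
\beq
(3-x)^2\frac{\partial W}{\partial m_1}
=1-\frac{\Lambda_N}{\Lambda}-\frac{\ell_1\Lambda_N(3-x)}{\Lambda^2}
\le\frac14-1<0\,.
\eeq
Since all $\delta_n\ge0$, we have $\hat W\le W$ and $\hat\Lambda\le\Lambda$.
Let $\theta(\zeta)=\hat t(\zeta)-t(\zeta)\ge0$ be the delay of the approximate
solution. Subtracting (\ref{lyap}) from its hatted version and integrating, we
obtain
\beq
3\theta+\ln\frac{\Lambda}{\hat\Lambda}
\le\frac{(2N-1)\ell_N}{\Lambda_N}\int_0^\infty\gamma\,dt\,.
\label{stab}
\eeq

\subsection{The integrated violation of the closure}

We insert (\ref{exact}) into $\gamma$ and use $E(t')/E(t)\le e^{(t-t')/3}$. An
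initial component with $r_0=0$ does not contribute. One with $r_0>0$
contributes to $\int\gamma\,dt$ at most
\beq
\frac{1}{h(r_0)}\int_0^\infty dt\,e^{t/3}G_N(r_0e^{-t})
\le\int_0^1dr\,r^{-4/3}G_N(r)\,,
\label{init}
\eeq
where we used $h(r_0)\ge r_0^{1/3}$.

In the second term of (\ref{exact}), we trade $t$ for $r=e^{t'-t}$ and write
$w'=w(t')$. By (\ref{wrate}), $\chi(t)-\chi(t')\ge\frac32w'(r^{-2/3}-1)$ and
$w'dt'\le\frac32dw'$. This term therefore contributes at most
\beq
\int_0^1dr\,r^{-4/3}G_N(r)\int_0^\infty\tfrac32\,dw'\,
e^{-\frac32w'(r^{-2/3}-1)}
=\int_0^1dr\,\frac{r^{-4/3}G_N(r)}{r^{-2/3}-1}\,.
\label{coll}
\eeq
Neither bound depends on $w_0$. Adding them and inserting (\ref{G}), with
$(1-r^2)/(1-r^{2/3})=1+r^{2/3}+r^{4/3}$, we find
\beq
\int_0^\infty\gamma\,dt\le\int_0^1dr\,\frac{r^{-4/3}G_N(r)}{1-r^{2/3}}
=\frac{4}{2N+3}\sum_\alpha\int_0^1dv\,v^{2N+2}(1-v^2)\,J_\alpha(v)\,.
\eeq
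Here $\alpha$ runs over $5/3$, $7/3$ and $3$, and
\begin{align}
J_\alpha(v)&\equiv\int_0^1\frac{r^\alpha\,dr}{[\,v^2+r^2(1-v^2)\,]^3}
\nonumber\\
&=\frac{v^{\alpha-5}}{2}\int_0^1dq\,q^{(\alpha-1)/2}\,
[\,1-(1-v^2)q\,]^{(3-\alpha)/2}\le\frac{v^{\alpha-5}}{\alpha+1}\,.
\end{align}
We substituted $r^2=v^2q/[1-(1-v^2)q]$ and used $\alpha\le3$. The remaining
integral is
\beq
\int_0^1v^{2N+\alpha-3}(1-v^2)\,dv=\frac{2}{(2N+\alpha-2)(2N+\alpha)}\,.
\eeq
Since $(2N-1)b_{N-1}=2Nb_N$, the right hand side of (\ref{stab}) is at most
$4\Delta_N$.

Both terms on the left of (\ref{stab}) are non-negative, so
$\theta\le\frac43\Delta_N$. At time $t$, let the approximate solution have
$\ln w=\hat\zeta$. The exact solution passed this value at time
$t-\theta(\hat\zeta)$, and since then its $\zeta$ has grown by at most
$\frac34\theta$. Hence
$\ln(T/T^{(N)})=\zeta-\hat\zeta\le\Delta_N$, which is (\ref{main}). Similarly,
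$\frac12\delta_1\le\Lambda-\hat\Lambda\le\ln(\Lambda/\hat\Lambda)\le4\Delta_N$.

For the inequality in (\ref{Delta}), we use $b_N\le1/\sqrt{\pi N}$,
$(2N+\alpha-2)(2N+\alpha)\ge4N^2$ and $\sum_\alpha(\alpha+1)^{-1}=37/40$. They
give $N^{5/2}\Delta_N\le37/(180\sqrt\pi)<0.12$.

\subsection{Sharpness}

Take isotropic initial conditions with $E(0)=1$, and let first $w_0\to0$ and
then $t\to\infty$. The first limit gives the collisionless solutions. The exact
one has $E=h(e^{-t})\to\pi/4$ and $\Lambda\to1$. In the theory of order $N$,
the $\hat E\hat m_n$ obey a triangular linear system with negative diagonal, so
they tend to zero. Since $\hat E\hat\Lambda$ is conserved, $\hat E\to\Lambda_N$.
This gives the first inequality in (\ref{sharp}). For the second, we integrate
(\ref{cons}) and bound the denominator in (\ref{G}) by one:
\beq
\frac\pi4-\Lambda_N=(2N-1)\ell_N\int_0^1\frac{dr}{r}\,G_N(r)
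\ge\frac{32N\,b_N}{15(6N+1)(2N+3)(2N+5)}\,.
\eeq
Because $b_N\ge1/(2\sqrt N)$, this is at least a constant times $N^{-5/2}$.

For $\lambda\ne31/15$, the collisionless equation
$\dot x=-2x+x^2+Y_\lambda(x)$ does not have $x=0$ as a fixed point. Its solution
is bounded and monotonic, so it tends to a non-zero constant. Then
$|\ln E_\lambda|$ grows linearly in $t$ and the error is unbounded. The same
argument applies to the equations of BRW, for which the collisionless $\dot x$
equals $-\frac{8}{27}-\frac13$ at $x=0$.

\section{Derivation of the threshold in $p_T$}
\label{appd}

\subsection{The inverse temperature is concave in $\chi$}

Let $\varphi=\frac13-x\ge0$. From (\ref{Ew}), (\ref{mom}) and
$m_2\ge Y_{38/21}(x)$ we obtain
\beq
\frac{d(w\varphi)}{d\chi}\le\frac{16}{45}+\frac{4}{21}\varphi
-\frac34\varphi^2-w\varphi
\le\frac{16}{45}+\frac{16}{1323}-w\varphi<\frac38-w\varphi\,.
\eeq
Initially $\varphi=0$, so $w\varphi\le3/8$ at all times. Together with
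$0\le m_2\le\frac35x$, this implies $-2x\le\dot x\le3/8$.

Now regard $\beta=1/T$ as a function of $\chi$, with derivative
$\beta_\chi=\beta(1+x)/(4w)=1/p_*$. Then
\beq
w\,\frac{d\ln\beta_\chi}{d\chi}=\frac{\dot x}{1+x}-\frac{1-x}{2}\in[-1,0)\,.
\label{concave}
\eeq
The expression is negative because $\frac38<\frac49\le\frac12(1-x^2)$. Thus
$\beta$ is increasing and strictly concave. The slope $1/\pc$ of its chord
exceeds its final slope $1/p_*$, as stated in (\ref{pc}).

\subsection{Integral representation}

Let $M=\cN_{\rm eq}e^{p_T\beta}$. The solution of (\ref{spec}) is
\begin{align}
\rho&=\frac{M(0)}{M(\chi)}\,e^{-S(\chi)}
+\int_0^\chi d\sigma\,\frac{M(\chi-\sigma)}{M(\chi)}\,e^{-S(\sigma)}\,,
\label{rho}\\
S(\sigma)&=\sigma-p_T\,[\,\beta(\chi)-\beta(\chi-\sigma)\,]\,.
\end{align}
The first term counts unscattered particles, and $\sigma$ is the number of
relaxation times since the last collision. By (\ref{concave}), $S$ is concave.
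It has $S(0)=0$, $S'(0)=a_*$ and $S(\chi)=a\chi$. Hence
\beq
a\sigma\le S(\sigma)\le a_*\sigma\,.
\label{chord}
\eeq

The prefactor varies slowly. The representations
\beq
e^zK_1(z)=\int_0^\infty\! dq\,\cosh q\;e^{-z(\cosh q-1)}\,,\qquad
ze^zK_1(z)=\int_0^\infty\! dq\;e^{z-\sqrt{z^2+q^2}}
\eeq
show that the first function decreases with $z$ and the second increases. With
a prime marking the earlier time $\chi-\sigma$, this gives
$\tau'/\tau\le M'/M\le\tau'T'/(\tau T)=w'/w$. By (\ref{wrate}),
$\tau'/\tau\ge(w'/w)^{3/2}$, $w-w'\le\frac34\sigma$ and $w\ge\frac23\chi$.
Therefore
\beq
1-\frac{2\sigma}{\chi}\le\Big(\frac{w'}{w}\Big)^{3/2}\le\frac{M'}{M}\le1\,.
\label{M}
\eeq

\subsection{Below the threshold}

Here $0<a\le a_*\le1$. Equations (\ref{chord}) and (\ref{M}) give
\beq
\frac1{a_*}-\frac{2}{a_*^2\chi}
=\int_0^\infty\! d\sigma\Big(1-\frac{2\sigma}\chi\Big)e^{-a_*\sigma}
\le\rho\le e^{-a\chi}+\frac{1-e^{-a\chi}}{a}\le\frac1a\,.
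\eeq
For the remaining bound in (\ref{below}), we show that
\beq
0\le a_*\sigma-S(\sigma)\le7\sigma^2/\chi\,.
\label{quad}
\eeq
For $\sigma\le\chi/2$ we have $w\ge\chi/3$ on $[\chi-\sigma,\chi]$. By
(\ref{concave}), $\beta_\chi$ is then at most $e^{3\sigma/\chi}/p_*$ on this
interval. Hence $a_*\sigma-S\le\sigma(e^{3\sigma/\chi}-1)\le7\sigma^2/\chi$,
where we used convexity and $e^{3/2}-1<7/2$. For $\sigma>\chi/2$, (\ref{chord})
gives $a_*\sigma-S\le\sigma\le2\sigma^2/\chi$.

It follows that
\beq
e^{-S(\sigma)}\le e^{-a_*\sigma}+\frac{7\sigma^2}{\chi}\,e^{-a\sigma}\,.
\eeq
Since $a,a_*\le1$, the value of the right hand side at $\sigma=\chi$ does not
exceed its integral from $\chi$ to infinity. So $\rho$ is bounded by its
integral over all $\sigma>0$, which is $1/a_*+14/(a^3\chi)$. This proves
(\ref{below}).

Equations (\ref{M}) and (\ref{quad}) at $\sigma=1$ give
$\cN_{\rm eq}(\chi-1)/\cN_{\rm eq}(\chi)=e^{p_T/p_*}[1+O(1/\chi)]$. This proves
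(\ref{mimic}).

\subsection{Above the threshold}

Now $e^{-S(\sigma)}\le e^{(\kappa-1)\sigma}$, which gives the upper bound in
(\ref{above}). For the lower bound, we keep only the range
$1\le\chi-\sigma\le2$ in (\ref{rho}).

Let $u>0$ and $k\ge1$. By (\ref{wrate}),
\beq
\frac{w(u)}{w(ku)}\ge\frac{w_0+2u/3}{w_0+3ku/4}\ge\frac{8}{9k}\,.
\eeq
In the range kept, $M'/M\ge[8/(9\chi)]^{3/2}$ follows. Next,
$d\ln\beta/d\ln w=(1+x)/(3-x)\ge\frac13$, and $1+x$ varies by at most a factor
$\frac43$. Hence $\beta_\chi(ku)\ge\frac34[8/(9k)]^{2/3}\beta_\chi(u)$.
Integrating over $0\le u\le2$ with $k=\chi/2$, we find
\beq
\frac{\beta(2)-\beta(0)}{\beta(\chi)-\beta(0)}
\le\frac43\Big(\frac98\Big)^{2/3}\Big(\frac2\chi\Big)^{1/3}<2\chi^{-1/3}\,.
\eeq
Since $p_T[\beta(\chi)-\beta(0)]=\kappa\chi$, the exponent satisfies
$-S\ge-\chi+\kappa\chi(1-2\chi^{-1/3})$ in the range kept. This proves
(\ref{above}).

Particles whose last collision occurred later than $c\chi$ have
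$\sigma\le(1-c)\chi$. They contribute at most $\chi e^{(\kappa-1)(1-c)\chi}$ to
$\rho$, which is a vanishing fraction of the lower bound.

\subsection{Position of the threshold}

Let $B=\beta^2/w$. From (\ref{Ew}) and $0\le w\varphi\le3/8$,
\beq
\frac{d\beta^2}{d\chi}=\Big(\frac23-\frac\varphi2\Big)B\,,\qquad
-\frac{9}{32w^2}\le\frac{d\ln B}{d\chi}=-\frac{3\varphi}{4w}\le0\,.
\eeq
Thus $\beta^2(\chi)-\beta^2(0)\le\frac23B(0)\chi$. Inserting this into
\beq
\pc=\chi\,\frac{\beta(\chi)+\beta(0)}{\beta^2(\chi)-\beta^2(0)}
\label{pcB}
\eeq
gives (\ref{pclow}).

For $1\le u\le\chi$ we have $w(u)\ge\frac23u$. Hence $\varphi(u)=O(1/u)$ and
$B(u)=B(\chi)[1+O(1/u)]$, with absolute constants. Since $B$ decreases, the
first relaxation time contributes
$\beta^2(1)-\beta^2(0)\le B(1)[w(1)-w_0]\le\frac34B(1)$. Therefore
\beq
\beta^2(\chi)-\beta^2(0)=\tfrac23B(\chi)\,[\,\chi+O(\ln\chi)\,]\,.
\eeq
Together with (\ref{pcB}) and $p_*=3wT[1+O(1/\chi)]$, this proves (\ref{pcas}).

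\end{document}
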